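\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\tpl}{\theta^{\mathrm{pl}}}
\newcommand{\tsm}{\theta^{\mathrm{sm}}}
\newcommand{\tinv}{\theta^{\mathrm{inv}}}
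\newcommand{\vs}{v_{\mathrm{sup}}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\act}{act}

\title[Pure extension for arbitrary polarisations]{Pure extension of the theta divisor for arbitrary polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botero, Burgos Gil, Holmes and de Jong showed that eight times the Zariski closure of the universal principal theta divisor is Cartier on the mixed Delaunay--Voronoi compactification, and that a tropical theta function corrects it to a divisor of pure weight~2. We show that the closure is itself Cartier, over $\Z$. We prove both statements for the universal divisor of a polarisation of any degree, separable or not, and we determine the equivariant models on which they hold. The key formula extends over the boundary with the same exponent as on the open moduli stack.
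\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a symmetric ample line bundle on an abelian variety $A$, and put $d=h^0(A,L)$. We call the members of the linear system $|L|$ the \emph{theta divisors} of $L$. They form a projective space of dimension $d-1$, which is a point when the polarisation is principal. By the theorem of the cube, a theta divisor $\Theta$ is \emph{pure of weight 2}: for every integer $n$, the divisors $[n]^*\Theta$ and $n^2\Theta$ are linearly equivalent. Our subject is the fate of this relation when $A$ degenerates.

\subsection{The universal theta divisor}

Fix $g,d\ge1$. Let $N_g^{(d)}$ be the stack over $\Z$ of abelian schemes $\pi\colon A\to U$ of relative dimension $g$ with a symmetric, rigidified, relatively ample line bundle $L$ such that $V=\pi_*L$ has rank $d$. For such a family, write $\omega$ for the Hodge line bundle and $\PP\to U$ for the bundle of lines in $V$. Evaluation of sections cuts out the universal theta divisor $\Theta\subset A\times_U\PP$, and
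\[
\oo(\Theta)=L\otimes\oo_\PP(1).
\]
Here and below we omit pullbacks along projections.

The \emph{key formula} of Moret-Bailly \cite{mb,mb2} says that
\[
\Delta=(\det V)^{\otimes2}\otimes\omega^{\otimes d}
\]
is torsion. After work of Faltings--Chai \cite[Theorem I.5.1]{fc}, Kouvidakis \cite{kou} and Polishchuk \cite{pol}, it was shown by Maillot--R\"ossler \cite{mr} that its order divides
\[
k=4\gcd(3,d).
\]
Since $\omega_{\PP/U}^{-1}=\oo_\PP(d)\otimes\det V$, this can be written as
\begin{equation}\label{eq:key_open}
L^{\otimes 2kd}\cong\oo(2kd\,\Theta)\otimes\omega_{\PP/U}^{\otimes2k}\otimes\omega^{\otimes-kd}.
\end{equation}
For $d=1$ it reads $L^{\otimes8}\cong\oo(8\,\Theta)\otimes\omega^{\otimes-4}$.

\subsection{Extending over a compactification}\label{sec:setting}

Yuan--Zhang \cite[Theorem 6.1.3]{yz} extend $L$ to an adelic line bundle $L^\pure$ of pure weight 2. For $d=1$, Botero, Burgos Gil, Holmes and de Jong \cite{bbhj} describe the matching extension of $\Theta$. They work on the mixed Delaunay--Voronoi compactification $\bar N_{g,1}\to\bar N_g$ of the universal abelian variety over $N_g=N_g^{(1)}$. Their main theorem states that $8\,\bar\Theta$ is canonically Cartier, where $\bar\Theta$ is the Zariski closure, and that
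\[
L^{\pure,\otimes8}\cong\oo\bigl(8(\bar\Theta+\divisor\tinv)\bigr)\otimes\bar\omega^{\otimes-4}
\]
for a tropical theta function $\tinv$. Here $\bar\omega$ is the Hodge line bundle of the semiabelian extension.

We remove the factor $8$ from the first statement, and the hypothesis $d=1$ from both. Our setting is as follows. Let $S$ be normal, and let $U\subset S$ be a dense open whose complement is locally the zero set of one function. Let $(A\to U,L)$ be a family as above. We assume that $A$ extends to a semiabelian scheme $G\to S$, and that $L$ extends to a line bundle \'etale locally on $G$. The second condition is automatic if $S$ is regular. A \emph{model} of $A$ is a normal $G$-equivariant extension $\bar A\to S$ on which $L$ extends \'etale locally to a line bundle.

Near a boundary point of $S$ the degeneration is governed by the character lattice $X$ of the torus part of $G$, a sublattice $Y$ of index dividing $d$, and a quadratic function $a$ on $X$. The values of $a$ are $\Q$-Cartier divisors supported on the boundary, and its values on $Y$ are Cartier. We say that \emph{$a$ is integral} if, at every boundary point, all its values on $X$ are Cartier. This always holds for $d=1$. In general $2d\cdot a$ is integral, so on a toroidal compactification the condition amounts to a choice of lattice.

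\subsection{Extending the theta divisor}

Over a valued field, $a$ becomes a real function, and a point of $A$ has a tropicalisation $l\in\Hom(X,\R)$, defined up to periods. Following \cite{bbhj} we put
\[
\tinv=\min_{x\in X}\bigl(a(x)+l(x)\bigr)-\min_{x\in X_\R}\bigl(a(x)+l(x)\bigr)\ \ge\ 0.
\]
Note that the first minimum runs over $X$, and not over $Y$. We call a model \emph{adapted} if this minimum is attained at one and the same $x$ for all valued points with a given centre; see Definition~\ref{def:adapted}. A toroidal model is adapted if the first minimum is linear on its cones. Proper adapted models exist for all $g$ and $d$, after an alteration of the moduli stack (Example~\ref{ex:existence}).

We give $V$ the supremum norm of $L^\pure$, and $\oo_\PP(1)$ the induced metric. Our main result is the following.

\begin{theorem*}
Let $g,d\ge1$ and $k=4\gcd(3,d)$. Assume that $a$ is integral, and let $\bar A$ be an adapted model. No condition is imposed on the residue characteristics.
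\begin{itemize}
\item[(i)] The linear system $\PP$ extends canonically to a smooth $\PP^{d-1}$-fibration $\bar\PP\to S$, and the Zariski closure $\bar\Theta$ of $\Theta$ in $\bar A\times_S\bar\PP$ is a Cartier divisor.
\item[(ii)] The divisor $\Theta^\pure=\bar\Theta+\divisor\tinv$ is pure of weight 2, in the sense that
\begin{equation}\label{eq:main_pure}
\oo(\Theta^\pure)=L^\pure\otimes\oo_\PP(1).
\end{equation}
The key formula \eqref{eq:key_open} extends to an isomorphism
\begin{equation}\label{eq:main_key}
L^{\pure,\otimes 2kd}\cong\oo(2kd\,\Theta^\pure)\otimes\omega_{\bar\PP/S}^{\otimes2k}\otimes\bar\omega^{\otimes-kd}.
\end{equation}
\item[(iii)] For $d=1$ the same holds on the stack $\bar N_{g,1}$ over $\Z$, which is not normal. The scheme-theoretic closure of $\Theta$ is an effective Cartier divisor on $\bar N_{g,1}$, and it restricts to an effective Cartier divisor on every geometric fibre over $\bar N_g$.
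\end{itemize}
\end{theorem*}

The hypothesis on the model cannot be weakened: if $\bar\Theta$ is Cartier and \eqref{eq:main_pure} holds, then $\bar A$ is adapted. As for the exponent, we show that \emph{every} trivialisation of a power of $\Delta$ on $N_g^{(d)}$ extends over the boundary. The value of $k$ is optimal for all $g$ and all odd $d$. For even $d$ it is optimal up to a factor $2$; we do not decide whether this factor can be saved on the open stack. Part (iii) implies that $\bar\Theta$ is flat over $\bar N_g$ wherever $\bar N_{g,1}$ is. We do not address the flatness of $\bar N_{g,1}$, which is left open in \cite{bbhj} for $g\ge5$.

The theorem is proved in Section~\ref{sec:closure}; see Theorems~\ref{thm:closure} and~\ref{thm:principal} and Corollary~\ref{cor:main}.

\subsection{Main tools}

Our basic tool is the Fourier expansion of theta functions over a complete normal ring \cite[Chapter II]{fc}. Over a valued field it diagonalises the supremum norm. This follows quickly from the formula for the canonical metric used by de Jong--Shokrieh \cite{djs2}; related properties of theta bases appear in \cite{li} and \cite{goto}. We show that the expansion at one point of $S$ diagonalises the norm at all nearby valuations at once. Thus, although $L^\pure$ needs infinitely many blowups, its direct image needs none.

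To find an equation for $\bar\Theta$ we expand a second time, over a local ring of $\bar A$, after translating $L$ by the tautological point. This avoids cohomology and base change on $\bar A$, and with it the root stack used in \cite{bbhj}. The idea that theta series cut out Cartier divisors on Delaunay degenerations is due to Alexeev--Nakamura \cite{an}, and underlies Alexeev's stable pairs \cite{ale}. Olsson \cite{ols} uses extensions of $a$ from $Y$ to $X$ to treat non-principal polarisations.

For semistable models over a valuation ring, the key formula goes back to Moret-Bailly \cite[Chapter VIII]{mb}. Over number fields, Bost's slope formula \cite[Theorem 4.10]{bost} is a global version for all $d$. We take the principal case from \cite{mb}. When $d$ is invertible the general case follows by a standard isogeny argument. The point of Section~\ref{sec:key} is to reach the primes dividing $d$, which we do by deforming the periods.

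\subsection{Applications}

We compute the boundary term of the key formula on the identity component of a N\'eron model, for any polarisation (Corollary~\ref{cor:neron}). We make it explicit in torus rank one, extending \cite[\S8.6]{bbhj}. We also obtain a formula for N\'eron--Tate heights over function fields (Corollary~\ref{cor:height}).

\subsection{Overview of the paper}

Section~\ref{sec:background} collects background on degenerating abelian varieties. In Section~\ref{sec:tropical} we compute the supremum norm over a valued field, and in Section~\ref{sec:system} over a base of any dimension. Section~\ref{sec:key} extends the key formula, and Section~\ref{sec:closure} treats the closure of the theta divisor. The applications are in Section~\ref{sec:applications}.

\medskip
\noindent\textbf{Terminology.} The base $S$ is of finite type over a field or an excellent Dedekind ring. It may be an algebraic stack, and $\bar A\to S$ need only be representable by algebraic spaces. Our constructions commute with smooth base change on $S$, so in proofs we take $S$ to be a scheme. The \emph{complete local ring} at a geometric point is the completion of the strict henselisation.

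\section{Background on degenerating abelian varieties}\label{sec:background}

\subsection{Traits and metrics}

A \emph{valued field} is a field $K$ that is complete for a discrete valuation $v\colon K^\times\to\Q$. We write $O$ for its valuation ring. We replace $K$ by valued extensions without comment. In particular, a minimum over the points of a scheme over $K$ or $O$ runs over points with values in all such extensions.

Let $Z$ be a reduced scheme with a dense open subset, the \emph{interior}, whose complement, the \emph{boundary}, is locally the zero set of a function $f$. A \emph{trait} of $Z$ is a map $\Spec O\to Z$ that sends the generic point to the interior. We denote a trait by its valuation $v$. A \emph{metric} on a line bundle over the interior assigns to each trait a real function $v=-\log\|\cdot\|$ on the non-zero vectors of the fibre over $K$. We require $v(cx)=v(c)+v(x)$ and compatibility with extensions of $K$. A line bundle on $Z$ has a \emph{model metric}. If $\varphi$ is a function on traits, then $\oo(\divisor\varphi)$ is the trivial bundle with $v(1)=\varphi$.

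We will prove \eqref{eq:main_pure} and \eqref{eq:main_key} as isometries. When $Z$ is proper this gives isomorphisms of adelic line bundles in the sense of \cite{yz,bbhj}. Indeed, on a compactification that is integrally closed in the interior, inequalities between Cartier divisors supported on the boundary can be tested on traits. So a Cauchy sequence of such divisors whose limit vanishes on all traits tends to zero.

A rigidified line bundle $L$ on an abelian variety $A/K$ has a \emph{canonical metric} \cite[\S III.1]{mb}. It is compatible with tensor products and with pullback along homomorphisms. For $z\in A(K)$ put
\[
L_z=T_z^*L\otimes(z^*L)^{-1},
\]
where $T_z$ is translation by $z$. Then $T_z^*L=L_z\otimes z^*L$ is an isometry. On the $O$-points of the semiabelian model, the canonical metric is the model metric of the rigidified extension of $L$. For symmetric $L$ it is the metric of $L^\pure$.

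\subsection{Local rings}

A trait of a local ring $R$ is \emph{centred} if $R\to O$ is local, and \emph{dominant} if $R\to O$ is injective.

\begin{lemma}\label{lem:traits}
Let $R$ be a normal noetherian local domain with boundary $f=0$, where $f$ is a non-zero non-unit.
\begin{itemize}
\item[(i)] Every point of $\Spec R[1/f]$ is the image of the generic point of a centred trait.
\item[(ii)] If $x\in R[1/f]$ has $v(x)\ge0$ for all dominant centred traits, then $x\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
A noetherian local domain that is not a field is dominated by a discrete valuation ring \cite[II.7.1.7]{ega}. This gives (i). If $x\notin R$ then $x$ is not integral over $R$, so $x^{-1}$ lies in a maximal ideal of $R[x^{-1}]$. This ideal lies over the maximal ideal of $R$, and a discrete valuation dominating it has $v(x)<0$.
\end{proof}

We put $\Div(R)=R[1/f]^\times/R^\times$ and write this group additively. By the lemma, an element of $\Div(R)_\Q$ is effective if and only if it is non-negative on all centred traits. An effective element that vanishes on one centred trait is zero.

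For the rest of this section $R$ is moreover complete, with separably closed residue field, and $G$ is a semiabelian scheme over $R$ whose restriction $A$ to $R[1/f]$ is abelian. The complete local ring of $G$ at the origin of the closed fibre is $R[[t]]=R[[t_1,\dots,t_g]]$, with zero section $t=0$. Its boundary divisors are the preimages $E[[t]]$ of the boundary divisors $E$ of $\Spec R$.

\begin{lemma}\label{lem:extend}
Let $L$ be a rigidified line bundle on $A$ that is trivial over $R[[t]][1/f]$. Then $L$ extends to a rigidified line bundle $\LL$ on $G$. Any generator of $L$ over $R[[t]][1/f]$ that restricts to the rigidification at $t=0$ generates $\LL$ over $R[[t]]$.
\end{lemma}

\begin{proof}
Over the generic point of each $E$ the scheme $G$ is regular, with irreducible fibre. So $L$ has a unique reflexive extension $\LL$ for which the rigidification has no zero or pole along any $E$. Take a generator as in the statement; one exists by rescaling. Its divisor is a combination of the $E[[t]]$, and restriction to $t=0$ shows that all coefficients vanish. Hence $\LL$ is invertible at the origin of the closed fibre. It is therefore represented by a Weil divisor that misses this point, and so contains no fibre of $G$. Such a divisor is Cartier by the theorem of Ramanujam--Samuel \cite[IV.21.14.3]{ega}. The rigidification extends by normality.
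\end{proof}

\subsection{Fourier expansions}\label{sec:fourier}

Let $\LL$ be a rigidified, hence cubical, line bundle on $G$ whose restriction $L$ to $A$ is ample. We do not assume that it is symmetric. Put $V=H^0(A,L)$, of rank $d$ over $R[1/f]$. We recall the results of \cite[\S II.5--6]{fc}.

Let $0\to T\to\tilde G\xrightarrow{q}B\to0$ be the Raynaud extension, and let $X$ be the character group of $T$. On the common formal completion of $G$ and $\tilde G$ we choose a cubical isomorphism $\LL\cong q^*M$, with $M$ ample on $B$. Let $M_\chi$ be the summand of weight $\chi\in X$ in $q_*q^*M$. The $R$-modules $W_\chi=H^0(B,M_\chi)$ are free of a common rank $h$. Expanding sections on the formal completion gives maps
\[
\sigma_\chi\colon V\to W_\chi[1/f],
\]
which send $H^0(G,\LL)$ into $W_\chi$. The polarisation embeds the period lattice $Y$ in $X$, with $d=h\,[X:Y]$, and the following hold.
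\begin{itemize}
\item[(F1)] For every set $\Xi\subset X$ of representatives of $X/Y$, the map $(\sigma_\chi)_{\chi\in\Xi}$ is an isomorphism onto $\bigoplus_{\chi\in\Xi}W_\chi[1/f]$.
\item[(F2)] For $y\in Y$ we have $\sigma_{\chi+y}=\psi(y)\,\tau(y,\chi)\,T_{c(y)}^*\sigma_\chi$. Here $c(y)\in B(R)$, and $\psi(y)$ and $\tau(y,\chi)$ are trivialisations over $R[1/f]$ of invertible $R$-modules.
\item[(F3)] Let $a(y),b(y,\chi)\in\Div(R)$ be the divisors of $\psi(y)$ and $\tau(y,\chi)$. Then $b$ is bilinear, $a(y+y')=a(y)+a(y')+b(y,y')$, and $b(y,y)$ is effective and non-zero for $y\ne0$.
\end{itemize}
In \cite{fc} these statements are made over the fraction field. The $\sigma_\chi$ commute with base change to centred traits, so (F1) holds at every point of $\Spec R[1/f]$ by Lemma~\ref{lem:traits}(i). It follows that $\psi$ and $\tau$ have no zeros or poles there, and that they too commute with this base change.

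We extend $a$ to a quadratic function and $b$ to a symmetric bilinear form on $X_\Q$, with values in $\Div(R)_\Q$. The other choices of $M$ are the $M_\chi$, and passing to $M_\chi$ replaces $a$ by $a+b(\chi,-)$.

By \cite[Theorem III.7.1]{fc}, the passage from $(G,\LL)$ to its degeneration data is an equivalence of categories. Under this equivalence, a symmetry of $\LL$ is an isomorphism $[-1]^*M\cong M_\rho$, for some $\rho\in X$, that carries $\psi(y)$ to $\psi(-y)\tau(-y,\rho)$. It exchanges the weights $\chi$ and $\rho-\chi$. For symmetric $\LL$ we therefore have $a(y)=a(-y)+b(-y,\rho)$, that is,
\begin{equation}\label{eq:rho}
a(x)=\tfrac12\,b(x-\rho,x).
\end{equation}
Since $dX\subset Y$, this shows that $2d\cdot a(X)\subset\Div(R)$.

\section{Tropical theta functions}\label{sec:tropical}

In this section $R=O$, and we identify $a$ and $b$ with their valuations. Thus $b$ is positive definite on $X_\R$.

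\subsection{The invariant theta function}

The following definitions are those of \cite[\S6.1]{bbhj}, applied to the lattice $X$.

\begin{definition}
For $l\in\Hom(X,\R)$ put
\[
\tpl(a,l)=\min_X\,(a+l),\qquad\tsm(a,l)=\min_{X_\R}\,(a+l),\qquad Q_l=a+l-\tsm(a,l),
\]
and $\tinv(a,l)=\tpl(a,l)-\tsm(a,l)=\min_XQ_l$. We write $Q=Q_0$.
\end{definition}

We have $Q_{l+b(\chi,-)}(x)=Q_l(x+\chi)$. So $\tinv$ depends only on $l$ modulo $b(X,-)$, and not on the choice of $M$.

Recall the uniformisation $A^{\mathrm{an}}=\tilde G_K^{\mathrm{an}}/Y$ from \cite{bl}; see also \cite[\S2]{djs2}. The tropicalisation map $\val\colon\tilde G(K)\to\Hom(X,\Q)$ has kernel $\tilde G(O)=G(O)$, is given on $T(K)$ by $\val(t)(\chi)=v(\chi(t))$, and maps the periods onto $b(Y,-)$. Let $z\in A(K)$ have a lift $\tilde z$ with $\val(\tilde z)=l$. We write $\val(z)$ for the class of $l$, and put $\tinv(z)=\tinv(a,l)$.

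The pullback of $L$ to $\tilde G_K^{\mathrm{an}}$ is $q^*M$, and that of $s\in V$ is the convergent series $\sum_\chi\sigma_\chi s$. Write $v_M$ for the model metric of $M$. The canonical metric is given by
\begin{equation}\label{eq:canonical}
v(s(z))=v_M\Bigl(\sum_\chi(\sigma_\chi s)(\tilde z)\Bigr)-\tsm(a,l)+\tsm(a,0).
\end{equation}
See \cite[\S3.1]{djs2}, where this is traced to Hindry, Werner and Gubler--K\"unnemann. The correction term is written there as $a(x)$ for $l=b(x,-)$, which is the same number.

\begin{lemma}\label{lem:translate}
For any choice of $M$ for the bundle $L_z$, its quadratic function is $a'=a+l'$ with $l'\equiv\val(z)$ modulo $b(X,-)$. In particular $\tinv(z)=\min_Xa'-\min_{X_\R}a'$.
\end{lemma}

\begin{proof}
It suffices to treat one choice, and we take the translate of $M$ by $q(\tilde z)$. Write $\tilde z$ as the sum of a point of $T(K)$ and a point of $\tilde G(O)$. We see that translation by $\tilde z$ preserves weights, and adds $l(\chi)$ to the valuation in weight $\chi$, up to a constant. By (F2), the function $a$ is characterised by the $Y$-periodicity of $v(\sigma_\chi s)-a(\chi)$. Hence $a'=a+l$.
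\end{proof}

\subsection{The supremum norm}

For $s\in V$ we put $\vs(s)=\inf_zv(s(z))$, where $z$ runs over the points of $A$.

\begin{proposition}\label{prop:sup}
Let $s\in V$ be non-zero, and let $\Xi$ represent $X/Y$.
\begin{itemize}
\item[(i)] The order of $s$ along the closed fibre of $G$ is $\min_{\chi\in X}v(\sigma_\chi s)$.
\item[(ii)] We have $\vs(s)=\min_{\chi\in\Xi}\bigl(v(\sigma_\chi s)-Q(\chi)\bigr)$.
\item[(iii)] If $L$ is symmetric, then $\vs(s)$ is attained at a point $z$ with $2d\,z\in G(O)$.
\end{itemize}
\end{proposition}

\begin{proof}
Non-zero sections of distinct weights are linearly independent on the closed fibre of $\tilde G$. So at a general point of $\tilde z+\tilde G(O)$ there is no cancellation between the leading terms of the series in \eqref{eq:canonical}. This gives
\begin{equation}\label{eq:coset}
\min_{x\in G(O)}v(s(z+x))=\min_{\chi\in X}\bigl(v(\sigma_\chi s)-Q(\chi)+Q_l(\chi)\bigr).
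\end{equation}
The case $l=0$ is (i). The function $Q_l$ is non-negative, and for each $\chi$ there is a rational $l$ with $Q_l(\chi)=0$. As $v(\sigma_\chi s)-Q(\chi)$ is $Y$-periodic, (ii) follows. In the symmetric case this $l$ is $b(\rho/2-\chi,-)$ by \eqref{eq:rho}. Then $2d\,l\in b(Y,-)$, which proves (iii).
\end{proof}

By (ii), the norm $\vs$ has an orthogonal basis which stays orthogonal over every extension of $K$. We give $\det V$ the induced norm. The right-hand side of \eqref{eq:coset} is the value of $-\log\|s\|$ at the point $l$ of the canonical skeleton \cite[\S3.2]{djs2}. So $\vs$ can also be computed on the skeleton.

\section{Pure extension of the linear system}\label{sec:system}

\subsection{The supremum norm in families}

We return to a general ring $R$ as in Section~\ref{sec:fourier}, and assume that $\LL$ is symmetric. In $\Div(R)_\Q$ we put
\[
\mu=-\tfrac18\,b(\rho,\rho),\qquad Q(\chi)=a(\chi)-\mu=\tfrac12\,b(\chi-\rho/2,\chi-\rho/2).
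\]
On a centred trait this gives the function $Q$ of Section~\ref{sec:tropical}. On other traits the torus rank may drop, so that their Fourier expansions are different ones. The formula for the norm nevertheless persists.

\begin{theorem}\label{thm:all_traits}
Let $\Xi$ represent $X/Y$. For every trait $v$ of $\Spec R$, centred or not, and every $s\in V\otimes K$, we have
\[
\vs(s)=\min_{\chi\in\Xi}\bigl(v(\sigma_\chi s)-v(Q(\chi))\bigr).
\]
\end{theorem}

\begin{proof}
Traits lift to finite normal extensions of $R$, so we may assume that $Q(\chi)\in\Div(R)$ for $\chi\in\Xi$. By (F1) there is then a basis $s_1,\dots,s_d$ of $V$ for which the claim reads
\begin{equation}\label{eq:orthonormal}
\vs\Bigl(\sum c_is_i\Bigr)=\min_iv(c_i).
\end{equation}
This holds for centred traits by Proposition~\ref{prop:sup}(ii).

Put $n=2d$, and let $s=\sum c_is_i$ with indeterminate $c_i$. The section $s^{n^2}$ of $L^{\otimes n^2}=[n]^*L$ has a characteristic polynomial with respect to the finite flat map $[n]\colon A\to A$. Its $j$-th coefficient $P_j$ is a section of $L^{\otimes j}$ on $A\times\mathbb A^d$, homogeneous in $c$. Its roots at a point $x$ are the values $s(z)^{n^2}$ with $nz=x$. By the Newton polygon and Proposition~\ref{prop:sup}(iii), for every trait and every $c\in K^d$ we have
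\begin{equation}\label{eq:newton}
n^2\,\vs(s)=\min_{x\in G(O)}\ \min_{j\ge1}\ \frac1j\,v(P_j(x,c)).
\end{equation}

Consider the local ring of $G\times\mathbb A^d$ at the generic point of the closed fibre. A centred trait of this ring gives a centred trait of $R$, with points $x\in G(O)$ and $c\in O^d$. So $v(P_j)\ge0$ on it, and $P_j$ is regular at that generic point by Lemma~\ref{lem:traits}(ii). All boundary divisors of $G\times\mathbb A^d$ contain the closed fibre. Hence $P_j$ is a regular section of $\LL^{\otimes j}$ on $G\times\mathbb A^d$.

The locus in $G\times\PP^{d-1}$ where some $P_j$ with $j\ge1$ is non-zero is open, and so is its image in $\PP^{d-1}_R$. By \eqref{eq:orthonormal} for centred traits and \eqref{eq:newton}, this image contains the closed fibre. By properness it is all of $\PP_R^{d-1}$. Now \eqref{eq:newton} shows that $\vs(s)=0$ for every trait and every $c$ with $\min_iv(c_i)=0$.
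\end{proof}

\subsection{Extending the linear system}

Suppose that $a(X)\subset\Div(R)$. Let $\VV\subset V$ consist of those $s$ for which each $\sigma_\chi s$ is divisible in $W_\chi$ by an equation of $a(\chi)$. By (F1) and (F2) this is a free $R$-module of rank $d$. Writing $v_\VV$ for its model norm, Theorem~\ref{thm:all_traits} says that
\begin{equation}\label{eq:lattice}
\vs=v_\VV+v(\mu).
\end{equation}

\begin{corollary}\label{cor:system}
In the setting of Section~\ref{sec:setting}, assume that $a$ is integral. Then $\PP$ extends to a smooth $\PP^{d-1}$-fibration $\bar\PP\to S$ whose base change to each complete local ring $R$ is the space of lines in $\VV$. The isomorphism $\omega_{\PP/U}^{-1}=\oo_\PP(d)\otimes\det V$ is an isometry, for the model metric of $\omega_{\bar\PP/S}$ and the metrics induced by $\vs$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:extend}, the results above apply to the complete local rings $R$ of $S$ at boundary points. Let $j\colon U\to S$ be the inclusion. Let $\mathcal E\subset j_*\End(V)$ be the sheaf of endomorphisms that do not decrease $\vs$ at any generic point of the boundary. At such a point, $\vs$ acquires over an unramified extension a basis that is orthogonal over all further extensions. By Galois descent the condition defines a lattice, whose formation commutes with extensions of ramification index one. Thus $\mathcal E$ is coherent.

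The map $\Spec R\to S$ is regular, and finite intersections commute with flat base change. So $\mathcal E\otimes R$ is defined by the same condition on $\Spec R$, and it equals $\End(\VV)$ by \eqref{eq:lattice}. Hence $\mathcal E$ is an Azumaya algebra, and we let $\bar\PP$ be its Severi--Brauer scheme. In the last statement, the contributions of $\mu$ to $\oo_\PP(d)$ and to $\det V$ cancel.
\end{proof}

\begin{remark}
For $d=1$ the denominator $8$ occurs only in $\mu$. It can prevent the metric of $V$ from coming from a line bundle on $S$, but it has no effect on the divisors of sections.
\end{remark}

\section{The key formula}\label{sec:key}

We first need a trivialisation on the stack. For the exponent $12$ this is due to Tang \cite{tang}.

\begin{lemma}\label{lem:stack}
The line bundle $\Delta^{\otimes4\gcd(3,d)}$ is trivial on $N_g^{(d)}$.
\end{lemma}

\begin{proof}
By \cite[\S1]{mr} it is trivial on every quasi-projective $\Z$-scheme mapping to $N_g^{(d)}$. Let $r$ be the rank of $\pi_*L^{\otimes3}$, and let $\mathbb V$ be the vector bundle of maps $\oo^{r+1}\to\pi_*L^{\otimes3}$. A surjective map amounts to an embedding of $A$ in $\PP^r$ together with a trivialisation of $\oo(1)$ along the zero section. The Hilbert scheme argument of \cite[Proposition 7.3]{mfk} shows that the surjective maps form a quasi-projective scheme. Its complement has codimension two in each fibre of $\mathbb V$. So a trivialisation extends to $\mathbb V$, and we restrict it to the zero section.
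\end{proof}

Over a valued field we metrise $\Delta$ using $\vs$ on $V$ and the semiabelian model on $\omega$.

\begin{theorem}\label{thm:key}
Let $m\ge1$, and let $u$ be a trivialisation of $\Delta^{\otimes m}$ on $N_g^{(d)}$. Then $v(u)=0$ for every point $(A,L)$ of $N_g^{(d)}$ over a valued field $K$.
\end{theorem}

\begin{proof}
We use two facts. The first is the principal case: there is a trivialisation $u_1$ of $\Delta^{\otimes4}$ on $N_g$ with $v(u_1)=0$ at all valued points. Indeed, by \cite[Th\'eor\`eme VIII.1.3(i)]{mb} the trivialisation extends over Moret-Bailly models, and by \cite[Corollary 10.7]{djs1} the sections over such a model define the supremum norm on the skeleton. Both statements are recalled in \cite[\S8.2]{bbhj}.

The second follows from Theorem~\ref{thm:all_traits} by taking determinants. For a symmetric pair $(G,\LL)$ over a ring $R$ as in Section~\ref{sec:fourier}, there is a divisor $D_u\in\Div(R)_\Q$ with
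\begin{equation}\label{eq:Du}
v(u)=v(D_u)\quad\text{for all traits of }\Spec R.
\end{equation}

\emph{Step 1: residue characteristic zero and $g\ge2$.} Our point lifts to a connected finite \'etale cover $N'$ of a component of $N_g^{(d)}\otimes\bar\Q$. We take $N'$ large enough to carry the following objects. Let $H\subset\ker\lambda_L$ be a maximal isotropic subgroup of the kernel of the polarisation, and let $\phi\colon A\to A'=A/H$. Let $L'$ be a symmetric rigidified bundle defining the induced principal polarisation. Finally, let $x_1,\dots,x_d$ represent modulo $H$ the points $x$ with $T_x^*\phi^*L'\cong L$ on the fibres. These points form a coset of $\ker\lambda_L$, and they are torsion because $L$ and $\phi^*L'$ are symmetric.

Put $I_i=x_i^*\phi^*L'$ and $V'=\pi_*L'$. Pullback and translation give isometric embeddings $V'\otimes I_i^{-1}\to V$. Their images are the $d$ distinct eigenlines for a lift of $H$ to the theta group. An element of the theta group scales the canonical metric by a constant, so elements of finite order act by isometries. As $d$ is a unit, the eigenlines are orthogonal. A power of $I_i$ is isometrically trivial because $x_i$ is torsion. The map $\phi$ is \'etale on semiabelian models, so it induces an isometry of Hodge bundles.

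For some multiple $n$ of $4m$ we thus get an isomorphism $\Delta(L)^{\otimes n}\cong\Delta(L')^{\otimes nd}$ over $N'$ that is an isometry at our point. The ratio of $u^{n/m}$ and $u_1^{nd/4}$ is a unit on $N'$. It is constant by the Koecher principle, so it has valuation zero. Hence $v(u)=0$.

\emph{Step 2: residue characteristic zero and $g=1$.} The isomorphism $\Delta(L\boxtimes L)=\Delta(L)^{\otimes2d}$ is an isometry by Proposition~\ref{prop:sup}(ii). Let $u_2$ trivialise $\Delta^{\otimes12}$ on $N_2^{(d^2)}$. Then $u_2^m/u^{24d}$ is a unit on $N_1^{(d)}$. Twisting by a multiple of the zero section identifies this stack with $N_1$, whose units are $\pm1$ on each irreducible component \cite[Propositions 1.1.4 and 1.2.6]{mb2}. So the claim follows from Step~1.

\emph{Step 3: $K$ of characteristic zero.} We may assume that $A$ has semiabelian reduction and that the residue field is algebraically closed. Let $\varpi$ be a uniformiser, and normalise $v(\varpi)=1$. We base change the degeneration data of $(A,L)$ to the power series ring $R=O[[\xi]]$, and replace $\psi$ and $\tau$ by
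\[
\psi_\xi(y)=(\xi/\varpi)^{a(y)}\,\psi(y),\qquad\tau_\xi(y,\chi)=(\xi/\varpi)^{b(y,\chi)}\,\tau(y,\chi).
\]
By (F3) and \eqref{eq:rho} these satisfy the same multiplicative identities as $\psi$ and $\tau$, including the one expressing symmetry. Their divisors are $a(y)\divisor\xi$ and $b(y,\chi)\divisor\xi$, so they also satisfy the positivity condition. Mumford's construction \cite[\S III.5 and \S III.7]{fc} gives a symmetric pair $(G,\LL)$ over $R$ that is abelian over $R[1/\xi]$. Its pullback along the centred trait $\xi\mapsto\varpi$ has the original degeneration data, so its generic fibre is $(A,L)$.

The divisor $D_u$ is a multiple of $\divisor\xi$. The trait $R\to K[[\xi]]$ has residue characteristic zero, so $D_u=0$ by \eqref{eq:Du} and Steps 1 and 2. Applying \eqref{eq:Du} to $\xi\mapsto\varpi$ gives the claim.

\emph{Step 4: the general case.} Polarised abelian varieties lift to characteristic zero \cite{no}, and $N_g^{(d)}$ is finite flat over their moduli stack. So our point lies on an irreducible component of $N_g^{(d)}$ that dominates $\Spec\Z$. By Gabber's lemma \cite{del} and \cite{dj}, this component has an alteration that is open in a regular proper $\Z$-scheme $S$, over which the abelian scheme extends to a semiabelian one. After extending $K$, our point gives a map $\Spec O\to S$.

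Let $R$ be the complete local ring of $S$ at the image of the closed point. If this image lies over $N_g^{(d)}$, then $(A,L)$ has good reduction and the claim is clear. Otherwise choose $f\in R$ vanishing off the alteration but not at our $K$-point. The bundle $L$ extends over $R$ by regularity. Since $R$ has characteristic zero, all multiplicities of $D_u$ vanish by \eqref{eq:Du} and Step~3. Hence $v(u)=0$.
\end{proof}

\section{Zariski closure of the theta divisor}\label{sec:closure}

We work in the setting of Section~\ref{sec:setting}, and we assume that $a$ is integral.

\subsection{Adapted models}

\begin{definition}
A \emph{model} of $A$ is a normal space $\bar A$ of finite type over $S$, in which $\bar A_U=A$ is dense, with an action of $G$ extending translation. We require that $L$ extends to a line bundle \'etale locally on $\bar A$.
\end{definition}

Fix a geometric point $p$ of the boundary of a model. Let $R\to R'$ be the map of complete local rings of $S$ and $\bar A$ at $p$, and let $z\in A(R'[1/f])$ be the tautological point.

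\begin{definition}\label{def:adapted}
The model is \emph{adapted at $p$} if there is a homomorphism $l\colon X\to\Div(R')_\Q$ such that
\begin{itemize}
\item[(a)] on every centred trait of $R'$ we have $v(l)\equiv\val(z)$ modulo $v(b)(X,-)$;
\item[(b)] the divisor $a(\chi)+l(\chi)$ is effective for all $\chi\in X$.
\end{itemize}
It is \emph{adapted} if it is so at all points of its boundary.
\end{definition}

Suppose that $l$ satisfies (a), and that a single $\chi_0$ minimises $v(a+l)$ on $X$ for all centred traits. Then $l+b(\chi_0,-)$ satisfies (a) and (b).

\begin{example}\label{ex:principal}
Let $d=1$, and let $Z=N_{g,1}^{\widetilde\Sigma}\to N_g^\Sigma$ be one of the toroidal compactifications of \cite[\S4.3]{bbhj}. Assume that $\tpl$ is linear on the cones of $\widetilde\Sigma$, as it is for $\bar N_{g,1}$. The stack $Z$ is a subdivision of the universal log abelian variety. Translation by $G$ does not change tropicalisations, so $G$ acts on $Z$. The bundle $L$ is the restriction of a log line bundle, so it extends \'etale locally on $Z$ and on $G$. Thus the normalisation $Z^\nu$ is a model over the normalisation of $N_g^\Sigma$.

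By the definition of $Z$, the tropicalisation of the tautological point lifts locally to a homomorphism $l$ with values in the characteristic group of the log structure, such that $(a,l)$ stays in one cone. On that cone a single $\chi_0$ computes $\tpl$. Hence $Z^\nu$ is adapted. On traits, our $\tinv$ is the conical function of the same name in \cite{bbhj}.
\end{example}

\begin{example}\label{ex:existence}
Take any irreducible component of $N_g^{(d)}$. As in the proof of Theorem~\ref{thm:key}, over a finite extension of its function field we have $L\cong(T_x\circ\phi)^*L'$. Here $\phi\colon A\to A'$ is an isogeny of degree $d$, the bundle $L'$ is symmetric and principal, and $x$ is a torsion point of $A'$. By \cite{del,dj} there is a regular proper $S$, with strict normal crossings boundary, over which $A$ has a semiabelian extension and $(A',L')$ defines a map to $\bar N_g$. Its interior is an alteration of the component. Adjoining $2d$-th roots of local equations of the boundary components and normalising makes $a$ integral.

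The quadratic function of $L_z$ is that of $L'_{\phi(z)+x}$, extended to an overlattice of index dividing $d$. There are finitely many such overlattices. Choose an admissible refinement $\widetilde\Sigma$ of the mixed Delaunay--Voronoi fan on whose cones the minimum of $a+l$ over each of them is linear. Then the normalisation of $S\times_{\bar N_g}N_{g,1}^{\widetilde\Sigma}$ in $A$, along $T_x\circ\phi$, is a proper adapted model.
\end{example}

\subsection{Local equations}

For the moment we do not assume that the model is adapted. Choose a generator $\ell$ of $z^*L$ over $R'[1/f]$, and a basis $s_1,\dots,s_d$ of $\VV$. Put
\[
F_i=s_i(z)/\ell\in R'[1/f],\qquad F=\sum c_iF_i.
\]
The linear form $F$ is an equation for $\Theta$ on the interior of $\bar\PP_{R'}=\PP^{d-1}_{R'}$.

The action of $G$ gives a local $R$-algebra map $\alpha\colon R'\to R'[[t]]$ that is the identity modulo $t$. The section $\alpha^*\ell/\ell$ generates $L_z$ over $R'[[t]][1/f]$. By Lemma~\ref{lem:extend}, the bundle $L_z$ extends to a rigidified line bundle $\LL_z$ on $G_{R'}$, generated over $R'[[t]]$ by $\alpha^*\ell/\ell$. We apply Section~\ref{sec:fourier} to $\LL_z$, and mark the resulting objects with a prime. For $\chi\in X$ consider
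\[
\Phi_\chi\colon\VV\otimes_RR'\to W'_\chi[1/f],\qquad s\mapsto\sigma'_\chi(T_z^*s/\ell).
\]
Let $J_\chi\subset R'[1/f]$ be the fractional ideal generated by the matrix entries of $\Phi_\chi$, and let $J=\sum_\chi J_\chi$. The sections $T_z^*s_i/\ell$ become regular on $G_{R'}$ after multiplication by a power of $f$. So $J$ is finitely generated.

\begin{proposition}\label{prop:local}
There is a $\Gamma\in\Div(R')_\Q$ such that each $J_\chi$ is principal with divisor $\Gamma+a'(\chi)$. Let $1_\Theta$ be the canonical section of $L^\pure\otimes\oo_\PP(1)$. On every trait of $\bar\PP_{R'}$ lying over a centred trait of $R'$ we have
\begin{equation}\label{eq:local}
v(1_\Theta)=v(F)-v(J)+\tinv(z).
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be a centred trait of $R'$ and $s\in V\otimes K$. Translation is an isometry, so $\vs(s)=\vs(T_z^*s/\ell)+v(\ell)$. We compute the left side by \eqref{eq:lattice} and the right side by Proposition~\ref{prop:sup}(ii). For every set $\Xi$ of representatives this gives
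\[
\min_{\chi\in\Xi}\bigl(v(\Phi_\chi s)-v(a'(\chi))\bigr)=v_\VV(s)+\gamma(v),
\qquad\gamma(v)=v(\mu)-v(\ell)-\min_{X_\R}v(a').
\]
So, if we divide each block $\Phi_\chi$ by a scalar of valuation $\gamma(v)+v(a'(\chi))$, the matrix $(\Phi_\chi)_{\chi\in\Xi}$ lies in $\mathrm{GL}_d(O)$. Therefore
\[
v(J_\chi)=\gamma(v)+v(a'(\chi)),\qquad
v\bigl(\det(\Phi_\chi)_{\chi\in\Xi}\bigr)=d\,\gamma(v)+h\sum_{\chi\in\Xi}v(a'(\chi)).
\]
The determinant is a unit of $R'[1/f]$ by (F1). So the second equality shows that $\gamma(v)=v(\Gamma)$ for a $\Gamma\in\Div(R')_\Q$ independent of $v$.

Fix $\chi$, and write $n(\Gamma+a'(\chi))=\divisor w$ with $n\ge1$. By the first equality and Lemma~\ref{lem:traits}(ii), every entry $c$ of $\Phi_\chi$ has $c^n/w\in R'$. For some entry this element has valuation zero on a chosen centred trait, so it is a unit. That entry generates $J_\chi$ by normality.

Finally, Lemma~\ref{lem:translate} gives
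\[
v(J)=\gamma(v)+\min_Xv(a')=v(\mu)-v(\ell)+\tinv(z).
\]
A lift of $v$ to $\bar\PP$ is given by an $s$ with $v_\VV(s)=0$. Then
\[
v(1_\Theta)=v(s(z))-\vs(s)=v(F)+v(\ell)-v(\mu),
\]
and \eqref{eq:local} follows.
\end{proof}

\begin{lemma}\label{lem:principal}
The model is adapted at $p$ if and only if $J$ is principal.
\end{lemma}

\begin{proof}
If $J$ is principal then $J=J_{\chi_0}$ for some $\chi_0$, since $R'$ is local. So $\chi_0$ minimises $v(a')$ for all centred traits. By Lemma~\ref{lem:translate}, $a'-a$ is a homomorphism satisfying (a). Hence the model is adapted at $p$.

Conversely, let $l$ satisfy (a) and (b), and let $D$ be the set of $\chi$ with $a(\chi)+l(\chi)=0$. For every centred trait, $D$ is the set of minimisers of $v(a+l)$ on $X$. It is finite and non-empty. By Lemma~\ref{lem:translate} and Proposition~\ref{prop:local}, the set of $\chi$ with $v(J_\chi)=v(J)$ is a translate of $D$. We must show that this translate does not depend on $v$.

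Blow up $J$. For a point $w$ of the closed fibre of the blowup, let $D_w$ be the set of $\chi$ such that $J_\chi$ generates $J$ at $w$. Taking a dominant trait centred at $w$, we see that $D_w$ has $|D|$ elements. We have $D_w\subset D_{w'}$ for $w'$ near $w$, so $D_w$ is locally constant. The closed fibre is connected because $R'$ is normal. So one $J_\chi$ generates $J$ along the whole closed fibre. Thus $v(J_\chi)=v(J)$ for all dominant centred traits, and $J=J_\chi$ by Lemma~\ref{lem:traits}(ii).
\end{proof}

\subsection{The pure theta divisor}

\begin{theorem}\label{thm:closure}
The following are equivalent.
\begin{itemize}
\item[(i)] The model is adapted at $p$.
\item[(ii)] The closure $\bar\Theta$ is Cartier at all points of $\bar A\times_S\bar\PP$ over $p$, and
\[
v(1_\Theta)=v(\bar\Theta)+\tinv
\]
on every trait centred at such a point.
\end{itemize}
If they hold, then $\bar\Theta$ does not contain the preimage of the $G$-orbit of $p$.
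\end{theorem}

\begin{proof}
Closure commutes with flat base change, and being Cartier descends along faithfully flat maps. So we may work over $R'$.

Assume (i). By Lemma~\ref{lem:principal} we can rescale $\ell$ so that $J=R'$. Apply Proposition~\ref{prop:sup}(i) to $\LL_z$. On every centred trait, the least order of the sections $T_z^*s_i/\ell$ along the closed fibre of $G$ is $v(J)=0$. As in the proof of Theorem~\ref{thm:all_traits}, Lemma~\ref{lem:traits}(ii) shows that these sections are regular on $G_{R'}$. At least one of them is non-zero on the closed fibre, which is integral. Dividing by the generator $\alpha^*\ell/\ell$ we find
\begin{equation}\label{eq:alpha}
\alpha(F_i)\in R'[[t]]\ \text{ for all }i,\qquad\alpha(F_i)\notin\mathfrak m_{R'}R'[[t]]\ \text{ for some }i.
\end{equation}
Setting $t=0$ gives $F_i\in R'$.

Let $E$ be a boundary divisor of $\Spec R'$. The action maps the irreducible set $E[[t]]$ into the boundary, and the image contains $E$. So the image is $E$. If all $F_i$ vanished on $E$, then all $\alpha(F_i)$ would vanish on $E[[t]]$, contrary to \eqref{eq:alpha}. Thus $\divisor F$ is an effective Cartier divisor on $\bar\PP_{R'}$ without boundary components, and it equals $\bar\Theta$. Formula \eqref{eq:local} now gives (ii). The second half of \eqref{eq:alpha} says that the $F_i$ do not all vanish on the orbit of $p$, which is the last assertion.

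Assume (ii). The divisor $\divisor F-\bar\Theta$ is Cartier and supported on the boundary, so it is the pullback of some $\Gamma'\in\Div(R')$. By \eqref{eq:local} we have $v(J)=v(\Gamma')$ on all dominant centred traits. Hence each $\divisor J_\chi-\Gamma'$ is effective, and one of them is zero. So $J$ is principal, and (i) follows from Lemma~\ref{lem:principal}.
\end{proof}

\begin{corollary}\label{cor:main}
On an adapted model $\bar\Theta$ is Cartier, and \eqref{eq:main_pure} and \eqref{eq:main_key} hold.
\end{corollary}

\begin{proof}
On traits centred in the interior, all metrics are model metrics and $\tinv=0$. So Theorem~\ref{thm:closure} gives the first two statements. By Corollary~\ref{cor:system}, the $d$-th power of \eqref{eq:main_pure} is an isometry
\[
\oo(d\,\Theta^\pure)=L^{\pure,\otimes d}\otimes\omega_{\bar\PP/S}^{-1}\otimes(\det V)^{-1}.
\]
By Lemma~\ref{lem:stack} and Theorem~\ref{thm:key} we have an isometry $(\det V)^{\otimes2k}\cong\bar\omega^{\otimes-kd}$. Together these give \eqref{eq:main_key}.
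\end{proof}

\begin{remark}\label{rem:codim1}
If the boundary of $\Spec R'$ is irreducible, then the $J_\chi$ are totally ordered and $J$ is principal. So every model is adapted in codimension one. On any model, the Weil divisor of the section $1_\Theta$ of $L^\pure\otimes\oo_\PP(1)$ is therefore $\bar\Theta+\sum_E\tinv(E)\,E$, where $E$ runs over the boundary divisors.
\end{remark}

\subsection{The principal case over the integers}

It remains to descend from the normalisation in characteristic two.

\begin{theorem}\label{thm:principal}
Let $Z\to N_g^\Sigma$ be as in Example~\ref{ex:principal}. The scheme-theoretic closure $\bar\Theta\subset Z$ is an effective Cartier divisor, and \eqref{eq:main_pure} and \eqref{eq:main_key} hold on $Z$. The divisor $\bar\Theta$ restricts to an effective Cartier divisor on every geometric fibre, and it is flat over $N_g^\Sigma$ wherever $Z$ is.
\end{theorem}

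\begin{proof}
By \cite[\S4]{bbhj}, the stack $Z$ is log smooth over a torsor under the $2$-torsion of the universal log abelian variety, and the base of this torsor is log smooth over $\Z$. So $Z$ is log flat over $\Z$ and log smooth over $\Z[1/2]$. Let $f$ be a monomial cutting out the boundary. For a local ring $\Lambda$ of a scheme smooth over $Z$, or its strict henselisation, $f$ is a non-zero-divisor on $\Lambda$ and $2$ is a non-zero-divisor on $\Lambda/f\Lambda$. Hence
\begin{equation}\label{eq:hartogs}
\Lambda=\Lambda[1/f]\cap\Lambda[1/2],\qquad\Lambda[1/2]\text{ is normal}.
\end{equation}
The same holds for localisations of $\Lambda$.

Theorem~\ref{thm:closure} applies to $Z^\nu$. The support of $\bar\Theta$ is the image of the closure of $\Theta$ in $Z^\nu$, and the preimage of a $G$-orbit is a finite union of orbits. So $\bar\Theta$ contains no $G$-orbit.

Let $p$ be a geometric point of the boundary, and let $\ell$ generate $L$ on the interior of the strict localisation of $Z$ at $p$. Let $\Lambda_1$ be the strictly local ring of $G\times_{N_g^\Sigma}Z$ at $(0,p)$, and let $\pr$ and $\act$ be the projection and the action. The quotient $1_\Theta/\ell$ is a section of $V^{-1}$, which comes from the base. So
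\[
\eta=\pr^*(1_\Theta/\ell)\big/\act^*(1_\Theta/\ell)
\]
is a rational function on $\Spec\Lambda_1$. Its divisor on the interior is $\pr^*\Theta-\act^*\Theta$.

We claim that $\eta$ has order zero along each boundary divisor. This can be checked on the complete local rings $R'[[t]]$ of the normalisation, where $\eta=F_1/\alpha(F_1)$. Rescaling $\ell$ by $w\in R'[1/f]^\times$ multiplies $\eta$ by $\alpha(w)/w$. This is a unit, because its divisor is supported on the boundary and its restriction to $t=0$ is $1$. So we may assume $J=R'$. Then $\alpha(F_1)$ has no boundary component by \eqref{eq:alpha}, and we saw that $F_1$ has none either. This proves the claim.

Let $\Lambda$ be the localisation of $\Lambda_1$ at the generic point of the fibre of $\pr$ over $p$. The action sends this point outside $\bar\Theta$. So $\eta$ lies in $\Lambda[1/f]$ and is an equation for $\pr^*\Theta$ there. By the claim and \eqref{eq:hartogs} we get $\eta\in\Lambda$. In the same way, if $x\in\Lambda$ and $x/\eta\in\Lambda[1/f]$, then $x/\eta\in\Lambda$. Thus $\eta$ generates the ideal of the scheme-theoretic closure of $\pr^*\Theta$. As $\Lambda$ is faithfully flat over the local ring of $Z$, the closure $\bar\Theta$ is Cartier at $p$.

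Its pullback to $Z^\nu$ has no boundary component, and traits lift to $Z^\nu$. So the isometries follow from Corollary~\ref{cor:main}. Finally, $G$ has connected fibres, so the closure of an associated point of a geometric fibre of $Z$ is stable under $G$. It is therefore not contained in $\bar\Theta$. A local equation of $\bar\Theta$ is thus a non-zero-divisor on each geometric fibre. The flatness statement follows from \cite[IV.11.3.8]{ega}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The key formula on the identity component}

Let $(G,\LL)$ be a symmetric pair over a complete discrete valuation ring $O$ with separably closed residue field, with $v$ normalised to have value group $\Z$. We do not assume that $a$ is integral. Put
\[
\delta=\frac h2\sum_{C\in X/Y}\ \min_{\chi\in C}\ b(\chi-\rho/2,\chi-\rho/2).
\]

\begin{corollary}\label{cor:neron}
Let $u$ be a trivialisation of $\Delta^{\otimes m}$ on $N_g^{(d)}$. As a rational section of
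\[
\bigl(\det H^0(G,\LL)\bigr)^{\otimes2m}\otimes\bar\omega^{\otimes md},
\]
it vanishes to order exactly $2m\delta$.
\end{corollary}

\begin{proof}
Choose $\Xi$ by minimising $Q$ in each coset. By Proposition~\ref{prop:sup}(i) and (F2), the isomorphism (F1) identifies $H^0(G,\LL)$ with $\bigoplus_{\chi\in\Xi}W_\chi$. By Proposition~\ref{prop:sup}(ii), a generator of its determinant has $\vs=-\delta$. Now apply Theorem~\ref{thm:key}.
\end{proof}

\subsection{Example: rank one degenerations}

Let $X=\Z$ and $Y=r\Z$, and put $n=b(r,1)$. This is the number of components of the N\'eron model. Then $h=d/r$ and $Q(\chi)=\frac n{2r}(\chi-\rho/2)^2$. For $\Xi$ as above, the numbers $\chi-\rho/2$ form a progression of length $r$ and step one. Its mean is $\pm\frac12$ if $\rho\equiv r\pmod 2$, and $0$ otherwise. Summing squares gives
\[
\delta=\frac{dn}{24r}\cdot
\begin{cases}
r^2+2&\text{if }\rho\equiv r\pmod2,\\
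r^2-1&\text{otherwise.}
\end{cases}
\]
For $d=1$ we recover the values $n/8$ and $0$ of \cite[\S8.6]{bbhj}.

Take the Tate curve with $d$ times its origin, and multiply it by a constant principally polarised abelian variety of dimension $g-1$. Then $n=1$ and $r=d$. We have $\rho\equiv r\pmod2$ because $a(r)=(r-\rho)/2$ is an integer. So $\delta=(d^2+2)/24$, in agreement with \cite[Proposition 5.1]{pol}. The line $\Delta^{\otimes m}$ can have a vector of valuation zero over $K$ only if $m(d^2+2)/12$ is an integer. This forces $4\gcd(3,d)\mid m$ for odd $d$, and $2\gcd(3,d)\mid m$ for even $d$. These are the optimality statements made in the introduction.

\subsection{N\'eron--Tate height of a point}

Let $S$ be a smooth projective curve over an algebraically closed field, and assume that $a$ is integral. By Remark~\ref{rem:codim1} the N\'eron model $\mathcal N$ of $A$ is adapted. Let $D$ be a theta divisor and $x\notin D$ a point of $A$, both defined over the function field. They give sections of $\bar\PP$ and of $\mathcal N$. Taking degrees in \eqref{eq:main_key} along $(x,D)$ gives the following analogue, for arbitrary polarisations, of the formula in \cite[\S9.4]{bbhj}.

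\begin{corollary}\label{cor:height}
The N\'eron--Tate height of $x$ is
\[
\mathrm h_L(x)=-\frac12\deg\bar\omega+\frac1d\deg D^*\omega_{\bar\PP/S}+\deg\,(x,D)^*\bar\Theta+\sum_{v\in|S|}\tinv_v(x).
\]
\end{corollary}

\end{document}
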